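\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Traces and Aspherical Parameters]{Traces and Aspherical Representations of Cyclotomic Rational Cherednik Algebras}
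\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhao's theorem describing the simple modules in the category $\cO_\cc$ of a cyclotomic rational Cherednik algebra that are annihilated by the averaging idempotent, for $\cc$ Weil generic on an aspherical hyperplane. We also correct the constant in the theorem on some of the hyperplanes. The tools are the trace of one commutator and completion at a point of the support.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Etingof and Ginzburg (\cite{eg}) attach a rational Cherednik algebra $H_\cc$ to a complex reflection group $W$ and a class function $\cc$ on its reflections. Throughout this article $W=G(\ell,1,n)$ with $\ell>1$, and $\cc$ is written in the coordinates $(c_0,d_0,\dots,d_{\ell-1})$ of Section \ref{rca}.

Let $e=\frac{1}{|W|}\sum_{w\in W}w$. Multiplication by $e$ is an exact functor from the category $\cO_\cc$ of $H_\cc$ to the category $\cO_\cc^{sph}$ of $eH_\cc e$. It can kill nonzero modules only if $H_\cc eH_\cc\neq H_\cc$, in which case $\cc$ is called {\it aspherical}. Dunkl and Griffeth (\cite[Theorem 1.1]{dg}) showed that such parameters fill finitely many hyperplanes. Apart from those on which $c_0$ is constant, these hyperplanes have the form
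\begin{equation}\label{hyp}
d_i-d_j-\ell mc_0=k,\qquad\text{where } m,k\in\ZZ\ \text{ and }\ t:=\frac{i-j-k}{\ell}\in\ZZ,
\end{equation}
for distinct $i,j\in\{0,\dots,\ell-1\}$.

Zhao (\cite[Theorem 1.1]{z}) considered parameters that are {\it Weil generic} on an aspherical hyperplane (\ref{hyp}), i.e., that avoid countably many proper subvarieties of it, and found that the dimension of the support of a simple module decides whether $e$ kills it. That proof computes supports through categorical Kac-Moody actions and crystals. It then classifies the two-sided ideals of $eH_\cc e$, by realizing this algebra as a quantized quiver variety and restricting Harish-Chandra bimodules to twisted differential operators on Grassmannians.

We prove the theorem in the following form.

\begin{theorem}\label{main}
Let $\cc$ be Weil generic on a hyperplane (\ref{hyp}), and let
$$p=\max\{0,\ \min(t,t+m),\ \min(-t,-t-m)\}$$
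be the distance from $0$ to the segment with endpoints $t$ and $t+m$. A simple $L\in\cO_\cc$ satisfies $eL=0$ if and only if
$$\dim\Supp(L)\leq n-(p+1)(|m|+p+1).$$
The classes of these simples form a basis of the kernel of $K_0(\cO_\cc)\twoheadrightarrow K_0(\cO_\cc^{sph})$.
\end{theorem}

The constant printed in \cite{z} is $\max\{0,t\}$. It equals $p$ when $m\geq0$ and $t\geq -m$, and also when $t=0$. In the remaining cases the printed statement is false and has to be replaced by the one above; see Section \ref{constant}.

The proof has two steps. First, we compute the character of an arbitrary finite dimensional module. The trace of a commutator gives a linear equation in $\cc$ whose coefficients are character values, in fact integers. A Weil generic $\cc$ satisfies no such equation except multiples of (\ref{hyp}), and this determines the character up to a scalar. Second, we attach to each simple $L$ a finite dimensional space to which the computation applies.

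Several ingredients have appeared before. Etingof and Montarani (\cite{em}) constructed finite dimensional modules indexed by rectangular Young diagrams, and found the hyperplanes on which they exist by taking the trace of a defining relation. We also use their observation that a Jucys-Murphy element acts by a scalar only for rectangles. Rectangular modules without invariants were identified in \cite[Lemma 3.3]{dg} and in the proof of \cite[Theorem 5.4]{e}. Identities $\Tr(w[y,x])=0$ with $w$ fixing $y$ go back to the ground level conditions of Konstein and Vasiliev (\cite{kv}), and a content formula for traces of idempotents in type A is due to Berest, Etingof and Ginzburg (\cite[Theorem 5.3]{beg}). Our second step is a stripped-down version of the restriction functor of Bezrukavnikov and Etingof, who applied it to aspherical modules in \cite[Section 4.1]{be}.

One could assemble a proof of Theorem \ref{main} from \cite{be} and \cite{dg}, or from \cite{be}, \cite{em} and \cite{e}. It would require constructing the rectangular modules and proving that there are no other finite dimensional simples (see \cite[Section 4.3]{z} and the references there). What appears to be new here is that the trace identities make both tasks unnecessary. From the theory of Cherednik algebras we use only the PBW theorem and the basic finiteness properties of $\cO_\cc$.

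Section \ref{prelim} fixes the notation and makes the genericity condition explicit. Section \ref{traces} contains the character computation, and Section \ref{supports} the reduction to finite dimension. In Section \ref{K0} we deduce Theorem \ref{main} and compare the two constants.

\section{Cherednik algebras and aspherical hyperplanes}\label{prelim}
In this section we rewrite the defining relations and the equation (\ref{hyp}) in a form suited to taking traces.

\subsection{The defining relations}\label{rca}
Let $\fh=\CC^n$ have the basis $y_1,\dots,y_n$, with dual basis $x_1,\dots,x_n$. For an $\ell$-th root of unity $\eta$, let $\eta_{(a)}$ multiply $y_a$ by $\eta$ and fix the other basis vectors. These elements and $\fS_n$ generate $W$. The set $S$ of reflections consists of the $\eta_{(a)}$ with $\eta\neq1$ and the $(ab)\eta_{(a)}\eta_{(b)}^{-1}$. For $s\in S$, choose eigenvectors $\alpha_s\in\fh^*$, $\alpha_s^\vee\in\fh$ of $s$ with nontrivial eigenvalues and $\langle\alpha_s,\alpha_s^\vee\rangle=2$. The algebra $H_\cc$ is $T(\fh\oplus\fh^*)\#W$ modulo $[x,x']=[y,y']=0$ and
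\begin{equation}\label{rel}
[y,x]=\langle y,x\rangle-\sum_{s\in S}\cc(s)\langle\alpha_s^\vee,x\rangle\langle\alpha_s,y\rangle s
\qquad(x,x'\in\fh^*,\ y,y'\in\fh).
\end{equation}
If $s\alpha_s=\zeta_s\alpha_s$, induction on the degree of $g\in\CC[\fh]$ gives
$$[y,g]=\partial_yg-\sum_{s\in S}\frac{2\cc(s)\langle\alpha_s,y\rangle}{1-\zeta_s}\,\frac{g-s(g)}{\alpha_s}\,s.$$
In particular, $[y,g]=\partial_yg$ when $g$ is $W$-invariant.

As in \cite{dg,z}, $c_0$ is the value of $\cc$ on transpositions (a dummy parameter if $n=1$), and
$$d_u=\sum_{\eta\neq1}\frac{2\cc(\eta_{(1)})}{1-\eta^{-1}}\,\eta^u\qquad(u\in\ZZ/\ell\ZZ).$$
Define numbers $\lambda_u$ and idempotents $\eps_{a,u}$ by
$$\lambda_u=\frac{1-d_u+d_{u-1}}{\ell},\qquad \eps_{a,u}=\frac1\ell\sum_\eta\eta^{-u}\eta_{(a)}.$$
The coordinates $(c_0,\lambda_0,\dots,\lambda_{\ell-1})$ identify the parameter space with the affine hyperplane $\sum_u\lambda_u=1$ in $\CC^{\ell+1}$. For $s$ of order two we have $\langle\alpha_s^\vee,x\rangle\langle\alpha_s,y\rangle=\langle y-sy,x\rangle$. Hence (\ref{rel}) reads
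\begin{equation}\label{rel2}
\begin{aligned}
\ell^{-1}[y_a,x_a]&=\sum_u\lambda_u\eps_{a,u}-c_0\sum_{b\neq a}\sum_u(ab)\,\eps_{a,u}\eps_{b,u},\\
\ell^{-1}[y_b,x_a]&=c_0\sum_u(ab)\,\eps_{a,u}\eps_{b,u-1}\qquad(b\neq a).
\end{aligned}
\end{equation}

The category $\cO_\cc$ consists of the finitely generated $H_\cc$-modules on which $\fh$ acts locally nilpotently. They have finite length and are finitely generated over $\CC[\fh]$ (\cite[Section 2]{ggor}). We write $\Supp(L)\subseteq\fh$ for the support of $L$ as a $\CC[\fh]$-module.

\subsection{Weil generic parameters}\label{generic}
Replacing $(i,j,m,k,t)$ by $(j,i,-m,-k,-t)$ changes neither the hyperplane (\ref{hyp}) nor $p$. So we assume $i<j$. For $0\leq u\leq\ell-1$, set $v_u=t+1$ if $i<u\leq j$, and $v_u=t$ otherwise. Then $\ell\sum_uv_u\lambda_u=d_i-d_j-k$, so (\ref{hyp}) becomes
\begin{equation}\label{hyp2}
\sum_uv_u\lambda_u=mc_0.
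\end{equation}
With indices read modulo $\ell$, we also have
\begin{equation}\label{root}
v_0=t,\qquad \sigma:=\sum_uv_u=\ell t+j-i\neq0,\qquad
\sum_u(v_u^2-v_uv_{u-1})=\frac12\sum_u(v_u-v_{u-1})^2=1.
\end{equation}

\begin{lemma}\label{G}
Outside countably many proper affine subspaces of the hyperplane (\ref{hyp2}), the following holds.
\begin{itemize}
\item[(G)] If $\beta_0,\dots,\beta_{\ell-1},B\in\QQ$ and $\sum_u\beta_u\lambda_u=Bc_0$, then $(\beta,B)$ is a multiple of $(v,m)$.
\end{itemize}
Moreover, {\rm(G)} implies $c_0\notin\QQ$.
\end{lemma}
\begin{proof}
If $\sum\beta_u\lambda_u-Bc_0$ vanishes on the whole hyperplane, it is a linear combination of $\sum v_u\lambda_u-mc_0$ and $\sum\lambda_u-1$. Having no constant term, it is a multiple of the former. Each of the countably many other pairs $(\beta,B)$ cuts out a proper, possibly empty, affine subspace. If $c_0$ were rational, then $\beta_u=c_0$, $B=1$ would violate (G), because $v$ is not constant.
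\end{proof}

From now on $\cc$ lies on (\ref{hyp2}) and satisfies (G).

\section{Traces on finite dimensional modules}\label{traces}
In this section we find the dimension of the space of invariants in a finite dimensional module. The argument never uses $[y,y']=0$, and dropping that relation will save work in Section \ref{supports}.

\begin{definition}
Let $N\geq0$ and $W_N=G(\ell,1,N)$. A weak module of rank $N$ is a nonzero finite dimensional $W_N$-module $M$ with operators $x_1,\dots,x_N,y_1,\dots,y_N$, such that $wy_aw^{-1}=w(y_a)$ for $w\in W_N$, and (\ref{rel2}) holds with $a,b$ running over $\{1,\dots,N\}$.
\end{definition}

Fix a weak module $M$ of rank $N$. All traces in this section are taken on $M$.

\subsection{The character}
For $w\in\fS_N$, let $\gamma(w)$ be the number of cycles of $w$, fixed points included. Define a class function on $\fS_N$ by
$$f(w)=\sigma^{-\gamma(w)}\Tr(w).$$
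A {\it coloring} is a map $J:\{1,\dots,N\}\to\ZZ/\ell\ZZ$. Put $\eps_J=\prod_a\eps_{a,J(a)}$. The group $\fS_N$ permutes the summands of $M=\bigoplus_J\eps_JM$, so $\Tr(w\eps_J)=0$ unless $J$ is constant on the cycles of $w$. When it is, $\Tr(w\eps_J)$ is a character value of the stabilizer of $J$, which is a product of symmetric groups. Thus $\Tr$ takes integer values on the subring of $\CC W_N$ spanned over $\ZZ$ by the elements $w\eps_J$.

\begin{lemma}\label{char}
Let $w\in\fS_N$.
\begin{itemize}
\item[(1)] If $J$ is constant on each cycle $C$ of $w$, then $\Tr(w\eps_J)=f(w)\prod_Cv_{J(C)}$.
\item[(2)] For each $a$ we have $\sum_{b\neq a}f(w(ab))=mf(w)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $C$ be the cycle of $w$ containing a given index $a$. Let $\eps$ be any product, possibly empty, of idempotents $\eps_{b,u}$ with $b\notin C$. The operator $y_C=\sum_{b\in C}y_b$ commutes with $w\eps$, so $\Tr(w\eps[y_C,x_a])=0$. By (\ref{rel2}), this says
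\begin{equation}\label{key}
\sum_u\lambda_u\Tr(w\eps\,\eps_{a,u})=Bc_0,
\end{equation}
where
$$B=\sum_{b\neq a}\sum_u\Tr\big(w\eps(ab)\eps_{a,u}\eps_{b,u}\big)-\sum_{b\in C\setminus\{a\}}\sum_u\Tr\big(w\eps(ab)\eps_{a,u}\eps_{b,u-1}\big).$$

(1) Take $\eps=\prod_{b\notin C}\eps_{b,J(b)}$. Then $\Tr(w\eps\,\eps_{a,u})=\Tr(w\eps_{J_u})$, where $J_u$ is $J$ with the color of $C$ changed to $u$. All traces in (\ref{key}) are integers, so by (G) the vector $(\Tr(w\eps_{J_u}))_u$ is a multiple of $v$. Thus $\Tr(w\eps_J)$, as a function of the colors of the cycles, is proportional to $v$ in each variable separately. Hence it equals $K\prod_Cv_{J(C)}$ with $K$ independent of $J$. Summing over $J$ gives $\Tr(w)=K\sigma^{\gamma(w)}$, so $K=f(w)$.

(2) Take $\eps=1$ and write $\gamma=\gamma(w)$. By (1) and (\ref{hyp2}), the left side of (\ref{key}) is $\sigma^{\gamma-1}f(w)\,mc_0$. We compute the contribution of each $b\neq a$ to $B$, again using (1).

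If $b\notin C$, then $w(ab)$ has $\gamma-1$ cycles, with $a$ and $b$ in the same one. The contribution is $\sigma^{\gamma-1}f(w(ab))$.

If $b\in C$, then $w(ab)$ has $\gamma+1$ cycles, with $a$ and $b$ in different ones. By (\ref{root}), the contribution is
$$\sigma^{\gamma-1}f(w(ab))\sum_u(v_u^2-v_uv_{u-1})=\sigma^{\gamma-1}f(w(ab)).$$
So $B=\sigma^{\gamma-1}\sum_{b\neq a}f(w(ab))$. Now divide (\ref{key}) by $\sigma^{\gamma-1}c_0\neq0$.
\end{proof}

\subsection{The invariants}
We recall two classical facts about the Jucys-Murphy elements $X_a=\sum_{b<a}(ab)\in\CC\fS_N$ (\cite{j}, \cite{ov}). The {\it content} $\cont(\square)$ of a box in a Young diagram is its column number minus its row number.
\begin{itemize}
\item The irreducible $\fS_N$-module $V_\mu$ has a basis indexed by the standard tableaux of shape $\mu$, on which $X_a$ acts diagonally by the content of the box containing $a$.
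\item For any scalar $t$, we have $\sum_{w\in\fS_N}t^{\gamma(w)}w=\prod_{a=1}^N(t+X_a)$.
\end{itemize}
For $r\geq1$, let $\mu_r$ be the rectangular diagram with shorter side $r$ in which the number of columns minus the number of rows is $m$. Let $\mu_0=\emptyset$. In either case $\mu_r$ has $r(|m|+r)$ boxes.

\begin{prop}\label{inv}
If $M$ is a weak module of rank $N$, then $N=r(|m|+r)$ for some integer $r\geq0$, and
$$\dim M^{W_N}=\frac{\dim M}{N!\,\sigma^N}\prod_{\square\in\mu_r}(t+\cont(\square)).$$
Consequently $M^{W_N}=0$ if and only if $r>p$.
\end{prop}
\begin{proof}
The case $N=0$ is trivial, so let $N\geq1$. Write $f=\sum_\mu q_\mu\chi_\mu$ in terms of irreducible characters, and extend it linearly to $\CC\fS_N=\prod_\mu\End(V_\mu)$. Note that $f(1)=\sigma^{-N}\dim M\neq0$.

By Lemma \ref{char}(2), $f(g(X_N-m))=0$ for all $g\in\CC\fS_N$. The trace form on $\End(V_\mu)$ is nondegenerate, so $X_N$ acts on $V_\mu$ by $m$ whenever $q_\mu\neq0$. Every removable box of such a $\mu$ therefore has content $m$. Distinct removable boxes have distinct contents, so there is only one, and $\mu=\mu_r$ for some $r\geq1$. Since $N=r(|m|+r)$ determines $r$, the function $f$ is a multiple of $\chi_{\mu_r}$.

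The averaging idempotent of $W_N$ is $\frac1{N!}\sum_{w\in\fS_N}w\eps_J$ with $J=0$. By Lemma \ref{char}(1) and $v_0=t$, its trace is
$$\frac1{N!}\sum_{w\in\fS_N}t^{\gamma(w)}f(w)=\frac1{N!}f\Big(\prod_{a=1}^N(t+X_a)\Big)=\frac{f(1)}{N!}\prod_{\square\in\mu_r}(t+\cont(\square)).$$
This is the stated formula. Finally, the contents of $\mu_r$ are the integers from $\min(0,m)-(r-1)$ to $\max(0,m)+(r-1)$. So the factors $t+\cont(\square)$ run over the integers at distance at most $r-1$ from the segment with endpoints $t$ and $t+m$. One of them is zero exactly when $p\leq r-1$.
\end{proof}

\section{Supports and slices}\label{supports}
In this section we pass from a simple module to a weak module by slicing its support. The idea is that of \cite[Section 3]{be}. Since a weak module is all we need, a projection can take the place of the isomorphism of completions used there.

\begin{prop}\label{slice}
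Let $L\in\cO_\cc$ be simple. There is a weak module $M$, of rank $N=n-\dim\Supp(L)$, such that $eL=0$ if and only if $M^{W_N}=0$.
\end{prop}
\begin{proof}
Let $Z$ be an irreducible component of $\Supp(L)$ of maximal dimension. Choose a point $z\in Z$ that lies on no other component, and on no subspace $\fh^w$ ($w\in W$) that does not contain $Z$. Its stabilizer $W'$ then satisfies $Z\subseteq\fh^{W'}$. After moving $Z$ and $z$ by an element of $W$, we may assume that, for some $N$,
$$z=(0,\dots,0,z_{N+1},\dots,z_n),$$
where $z_{N+1},\dots,z_n$ are nonzero and $z_a^\ell=z_b^\ell$ only if $z_a=z_b$. Then $W'=W_N\times Y$, where $Y$ is a product of symmetric groups permuting the last $n-N$ coordinates.

\textbf{Step 1:} {\it Completion.}
Let $\fn\subset\CC[\fh]^W$ and $\fm\subset\CC[\fh]$ be the maximal ideals of $z$, and put $\hat L=\varprojlim L/\fn^qL$. Since $[y,g]=\partial_yg$ for invariant $g$, we have $y\fn^{q+1}L\subseteq\fn^qL$ for $y\in\fh$. So $\hat L$ is an $H_\cc$-module. The map $L\to\hat L$ is nonzero because $z\in\Supp(L)$, and hence injective. As $e\hat L=\varprojlim e(L/\fn^qL)$, we see that $eL=0$ if and only if $e\hat L=0$.

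By the Chinese remainder theorem, $\hat L$ is the direct sum of the completions of $L$ at the points of the orbit $Wz$, and $W$ permutes the summands as it permutes the points. Let $P=\varprojlim L/\fm^qL\neq0$ be the summand at $z$. As a $W$-module, $\hat L$ is induced from the $W'$-module $P$. Therefore
\begin{equation}\label{eLP}
eL=0\iff P^{W'}=0.
\end{equation}

Let $\pi:\hat L\to P$ be the projection, and set $\bar y=\pi y|_P$ for $y\in\fh$. The map $\pi$ commutes with $\CC[\fh]$ and $W'$, while $\pi s|_P=0$ for $s\notin W'$. Hence $w\bar yw^{-1}=\overline{w(y)}$ for $w\in W'$, and (\ref{rel}) gives
\begin{equation}\label{relP}
[\bar y,x]=\langle y,x\rangle-\sum_{s\in S\cap W'}\cc(s)\langle\alpha_s^\vee,x\rangle\langle\alpha_s,y\rangle s\quad\text{on }P.
\end{equation}
The sum vanishes if either $x$ or $y$ is fixed by $W'$.

\textbf{Step 2:} {\it $Z=\fh^{W'}$.}
The ideal $A=\Ann_{\CC[\fh]}P$ is also the annihilator of the localization $L_\fm$. Its zero set is thus the union of the components of $\Supp(L)$ through $z$, namely $Z$. For $y\in\fh^{W'}$ and $g\in A$, (\ref{relP}) shows that $\partial_yg$ acts on $P$ as $[\bar y,g]=0$. So $\partial_yA\subseteq A$. By Taylor's formula $A$, and hence $Z$, is stable under translation by $\fh^{W'}$. Since $z\in Z\subseteq\fh^{W'}$, the claim follows.

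\textbf{Step 3:} {\it The slice.}
Let $I=\{x-x(z):x\in(\fh^*)^{W'}\}\subseteq\fm$, and put $M=P/IP$. By Step 2, $z$ is the only common zero of $A$ and $I$. So $M$ is a quotient of $P/\fm^qP=L/\fm^qL$ for some $q$, and is finite dimensional.

Since $\bigcap_q\fm^qP=0$, any subspace $P'\subseteq P$ with $P'=IP'$ is zero. Taking $P'=P$ gives $M\neq0$. The elements of $I$ are $W'$-invariant, so $M^{W'}=P^{W'}/IP^{W'}$. Taking $P'=P^{W'}$ and using (\ref{eLP}) gives
$$eL=0\iff M^{W'}=0.$$
Both $W'$ and $\fh^*$ act on $M$. If $y\in\fh$ annihilates $(\fh^*)^{W'}$, then $\bar y$ commutes with $I$ by (\ref{relP}), so it acts on $M$ as well.

\textbf{Step 4:} {\it $Y$ is trivial.}
Otherwise $Y$ contains a transposition $(ab)$. The vector $y=y_a-y_b$ annihilates $(\fh^*)^{W'}$. By (\ref{relP}), $[\bar y,x_a]=1-c_0T$, where $T$ is an integer combination of transpositions in $Y$. Taking the trace on $M$ gives $\dim M\in c_0\ZZ$. This is impossible, since $M\neq0$ and $c_0\notin\QQ$.

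Thus $W'=W_N$, and $Z=\fh^{W_N}$ has dimension $n-N$ because $\ell>1$. The operators $x_a,\bar y_a$ with $a\leq N$ act on $M$. For them, (\ref{relP}) is the relation (\ref{rel}) of the group $W_N$, that is, (\ref{rel2}). So $M$ is a weak module of rank $N$.
\end{proof}

\section{The kernel of $K_0(\cO_\cc)\to K_0(\cO_\cc^{sph})$}\label{K0}
In this section we finish the proof, and then discuss the value of $p$.

\subsection{Proof of the main theorem}
Let $\hh\in H_\cc$ be the Euler element. It commutes with $W$ and satisfies $[\hh,x]=x$, $[\hh,y]=-y$ for $x\in\fh^*$, $y\in\fh$. Following \cite[3.1.3]{gl}, $\cO_\cc^{sph}$ consists of the finitely generated $eH_\cc e$-modules on which $e\hh$ acts locally finitely, with eigenvalues in a finite union of translates of $\ZZ_{\geq0}$. The next lemma is standard and holds for every parameter.

\begin{lemma}\label{kernel}
The map $K_0(\cO_\cc)\to K_0(\cO_\cc^{sph})$ is surjective, and the classes of the simples $L$ with $eL=0$ form a basis of its kernel.
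\end{lemma}
\begin{proof}
By the PBW theorem (\cite[Theorem 1.3]{eg}) and the finiteness of $S(\fh\oplus\fh^*)$ over its $W$-invariants, $H_\cc e$ is a finitely generated right $eH_\cc e$-module. We may take each generator $g$ to satisfy $[\hh,g]=k_gg$ with $k_g\in\ZZ$.

For $V\in\cO_\cc^{sph}$, the finitely generated $H_\cc$-module $\tilde V=H_\cc e\otimes_{eH_\cc e}V$ is the finite sum of the subspaces $g\otimes V$, and $\hh(g\otimes\xi)=g\otimes(e\hh+k_g)\xi$. So $\hh$ acts on $\tilde V$ locally finitely, and the real parts of its eigenvalues are bounded below. Hence $\fh$ acts locally nilpotently, and $\tilde V\in\cO_\cc$. Also $e\tilde V=V$.

For any idempotent $e$ of an algebra $H$, the exact functor $L\mapsto eL$ gives a bijection from the isomorphism classes of simple $H$-modules with $eL\neq0$ to those of simple $eHe$-modules (\cite[Section 6.2]{gr}). Since $\tilde V$ has finite length, so does $V$, and its composition factors have the form $eL$ with $L\in\cO_\cc$ simple. So the classes $[eL]$, for the simples $L\in\cO_\cc$ with $eL\neq0$, form a basis of $K_0(\cO_\cc^{sph})$. Both claims follow.
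\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{G} we may assume (G). Let $L\in\cO_\cc$ be simple, and let $M$ be the weak module given by Proposition \ref{slice}. By Proposition \ref{inv}, $\dim\Supp(L)=n-r(|m|+r)$ for some $r\geq0$, and $eL=0$ if and only if $r\geq p+1$. As $r(|m|+r)$ is strictly increasing in $r$, this is equivalent to
$$\dim\Supp(L)\leq n-(p+1)(|m|+p+1).$$
Lemma \ref{kernel} gives the statement about $K_0$.
\end{proof}

\subsection{The constant $p$}\label{constant}
Nothing in this subsection is used in the proof. The following example shows, independently of our argument, that the constant $\max\{0,t\}$ of \cite[Theorem 1.1]{z} needs correction.

\begin{example}
Let $\ell=n=2$ and $(i,j,m,k)=(0,1,-1,-3)$, so that $t=1$. The hyperplane is $3=d_1-d_0-2c_0$, which is aspherical by \cite[Theorem 1.1]{dg}. By \cite[Theorem 4.1]{be}, for every aspherical parameter $e$ kills some simple in $\cO_\cc$. With $\max\{0,t\}=1$ in place of $p$, the bound on $\dim\Supp(L)$ would be $-4$, and the kernel on $K_0$ would be zero. Theorem \ref{main} has $p=0$, and says that $e$ kills exactly the finite dimensional simples.
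\end{example}

In fact, on an aspherical hyperplane no other nonnegative integer can replace $p$. Some simple is killed by $e$, so $n\geq(p+1)(|m|+p+1)$ by Theorem \ref{main}. Every $r\geq0$ with $r(|m|+r)\leq n$ occurs for some simple, as one sees by applying crystal operators to the singular rectangles of \cite[Section 4.3]{z}. In particular $r=p$ and $r=p+1$ both occur, and this fixes the threshold. So Theorem \ref{main} contains \cite[Theorem 1.1]{z} in every case where the latter holds as printed.

Part of the correction can already be seen in \cite{z}. Applied to the Grassmannian and the twist of \cite[Theorem 5.6]{z}, the formula of \cite[Theorem 5.5]{z} gives $\max\{0,t,-t-|m|\}$, which is our $p$ when $m\geq0$. The third term is omitted in \cite[Corollary 5.7]{z}.

\end{document}
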